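\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\twodots}{\mathinner{\ldotp\ldotp}}
\newcommand{\rank}{\textnormal{\scshape Rank}}
\newcommand{\probes}{\mathrm{Probes}}
\newcommand{\defi}{\mathrm{def}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\all}{\mathcal{X}}
\newcommand{\coU}{\bar{U}}

\title{The Optimal Redundancy of Succinct Rank Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An array of $n$ bits is to be stored in $n+r$ bits, so that any prefix sum can be found by probing $t$ cells of $w$ bits. By results of P\v{a}tra\c{s}cu, Viola and Yu, the best possible redundancy is $r = n/w^{\Theta(t)}$.

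  We show that the best possible redundancy is $2^{\pm O(t)}\cdot n \lg n\,(\lg w)^{t-1}/w^t$, up to an additive $O(\lg n)$. In other words, every probe divides the redundancy by $\Theta(w/\lg w)$. Both bounds are new, and both hold for all $t$. The lower bound needs $w\ge\lg n$. The upper bound needs $w\ge C\lg n$ for a constant $C$, or else $w \ge \lg n$ and a constant number of additional probes.
\end{abstract}

\section{Introduction}

\subsection{The Redundancy of Rank}

Suppose that a bit array $A[1\twodots n]$ must be stored in $n+r$ bits, and that $\rank(q)=\sum_{i\le q}A[i]$ must be computed by reading $t$ cells of $w\ge \lg n$ bits. How small can the redundancy $r$ be? Most succinct representations of trees and texts are built on rank queries, so they inherit the answer to this question.

For $w=\Theta(\lg n)$ and constant query time, redundancy $o(n)$ goes back to Jacobson~\cite{Jac89} and to Clark and Munro~\cite{CM96}. Golynski et al.~\cite{GGG07} reached $O(n\lg\lg n/\lg^2 n)$. P\v{a}tra\c{s}cu~\cite{Pat08} then found that the redundancy can decay exponentially, as $n/(w/t)^{\Omega(t)}$.

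The paper that we improve is P\v{a}tra\c{s}cu's lower bound $r\ge n/w^{O(t)}$~\cite{Pat09}. Viola~\cite{Vio09} had proved such a bound for nonadaptive queries, and the general result was published jointly~\cite{PV10}. Later, Yu~\cite{Yu19} achieved $r=\lceil n/w^{\Omega(t)}\rceil$ in the cell-probe model. These results give the query time up to a constant factor. That constant sits in an exponent, however, so for a given $t$ they leave the redundancy undetermined by a factor of $w^{\Theta(t)}$.

We reduce this factor to $2^{O(t)}$. Throughout, queries are deterministic and adaptive, $t$ is the worst-case number of probes, and the last cell of the memory may be shorter than $w$ bits.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $n\ge4$, $w\ge\lg n$, $t\ge1$, and
\[ N=\frac nw\Big(\frac{\lg w}{w}\Big)^{t-1}. \]
\begin{enumerate}
\item[(a)] Every data structure that answers rank queries with $t$ probes has redundancy at least $(C^{-t}N-1)\lg n$.
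\item[(b)] Redundancy at most $(C^tN+C)\lg n$ is achievable with $t$ probes if $w\ge C\lg n$, and with $t+C$ probes in any case. If $C^tN\le1$, one bit of redundancy is achievable with $t+C$ probes.
\end{enumerate}
\end{theorem}

For every constant $t$, and $C\lg n\le w\le n^{o(1)}$, the optimal redundancy is therefore
\[ \Theta\Big(\frac{n\lg n\,(\lg w)^{t-1}}{w^t}\Big). \]
With cells of $C\lg n$ bits, this is $\Theta(n(\lg\lg n/\lg n)^{t-1})$. Solving Theorem~\ref{thm:main} for $t$, and using $\lg n\le w$, gives the query time with its leading constant and its second-order term:

\begin{corollary}
For $w\ge\lg n$ and $1\le r\le n$, the optimal number of probes with redundancy $r$ is
\[ \frac{\lg(n/r)}{\lg w-\lg\lg w\pm O(1)}\pm O(1). \]
\end{corollary}

For instance, with $w=\lg n$ and $n+1$ bits of space, the answer is $(1+o(1))\lg n/\lg\lg n$ probes. The upper bound counts probes only; we do not claim an efficient RAM implementation.

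\subsection{Earlier Techniques and Ours}

When the array must be kept verbatim next to an index, tight bounds for rank are due to Golynski~\cite{Gol07}. For unrestricted encodings, the early lower bounds concerned polynomial evaluation~\cite{GM03} and permutations~\cite{Gol09}. The proof in~\cite{Pat09,PV10} repeatedly \emph{publishes} a set of cells that is probed by a constant fraction of the queries. This method has since been applied to range minima~\cite{LY20} and to difference-encoded dictionaries~\cite{BHK26}. Viola~\cite{Vio23} gave another proof of the bound for rank, by way of sampling.

We also publish cells, but hitting a constant fraction of the queries loses a constant factor in $t$. We must hit \emph{every} query in some long intervals. Talagrand's convex distance inequality~\cite{Tal95} makes this possible: it gives a single weighting of the cells that is valid for all these queries at once. To gain the factor $\lg w$ per probe, we deal the cells at random to two players. An interval in which both players know something about the prefix sums, and together know all of them approximately, wastes $\Omega(\lg w)$ bits. Hence, in a typical interval, either one cell is essential throughout, or some shorter interval needs two cells. In the second case we continue inside the shorter interval. This step uses worst-case query time, whereas the argument of~\cite{Pat09} also bounds the average.

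The upper bound is a tree of degree $\Theta(w/\lg w)$ that costs one probe per level. It builds on two earlier ideas: passing a small part of each encoding to the parent node~\cite{Pat08}, and introducing hidden variables that make prefix sums independent~\cite{Yu19}.

\medskip
Theorem~\ref{thm:main} is trivial if $w>n$. It is also trivial if $w$ is bounded, because $n\le2^w$. From now on, $w\le n$ and $w$ exceeds a sufficiently large constant.

\section{The Lower Bound}

\subsection{Two Bounds on Random Walks}

We may assume $r\le n$, so there are at most $2^w$ cells. Let $\Omega$ be the set of all $2^{n+r}$ memory contents. We identify each input with its encoding $x\in\Omega$, and write $\all\subseteq\Omega$ for the set of the $2^n$ inputs. An input defines the walk $W_x(q)=2\,\rank(q)-q$. Let $\probes_x(q)$ be the set of cells that query $q$ reads on $x$.

The \emph{deficiency} of a set $X\subseteq\all$ is $\defi(X)=\lg(|\Omega|/|X|)$. Thus $\defi(\all)=r$, and $X$ has density at least $2^{-\defi(X)}$ in $\all$. A cell is \emph{published} if its content is constant on $X$. To publish a function of $x$ means to replace $X$ by a largest subset on which the function is constant. Publishing $b$ bits raises the deficiency by at most $b$. In particular, publishing a set of at most $b$ cells that depends on $x$, with addresses and contents, raises it by $O(bw)$.

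Fix $\eta=10^{-5}$ and $\gamma=\eta^2/100$. Let $s$ be the largest power of two not exceeding $w^{1/10}$, and let $\lambda=s^{1/4}$. A \emph{state} consists of a set $X\subseteq\all$ and $k$ disjoint intervals of queries $(a,a+m]$, called \emph{blocks}, such that:
\begin{itemize}
\item $k$ is a multiple of $4$, $k\ge20/\eta$, and $\defi(X)\le\gamma k\lg s$;
\item for each block $(a,a+m]$, either another block ends at $a$, or $W_x(a)$ is constant on $X$.
\end{itemize}

When $s$ divides $m$, we cut each block into $s$ \emph{pieces} of length $d=m/s$. For a piece $J=(a,a+d]$, consider the values $W_x(a),\dots,W_x(a+d)$. Let $\osc_J(x)$ be their maximum minus their minimum. Let $I_J(x)$ be the smallest closed interval with endpoints in $\sqrt d\,\mathbb Z$ that contains them. The \emph{sketch} of $x$ is the list of all the intervals $I_J(x)$. A block is \emph{calm} if $\osc_J(x)\le(\lambda-2)\sqrt d$ for each of its pieces. In a calm block, every $I_J(x)$ has length at most $\lambda\sqrt d$.

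The next lemma says that the sketch is cheap to describe, but that the walk is hard to predict.

\begin{lemma}\label{lem:walk}
Consider a state in which $s$ divides $m$, and let $x$ be uniform in $X$.
\begin{enumerate}
\item[(i)] The sketch of $x$ has entropy $O(ks)$.
\item[(ii)] Fix a query $p_\beta\in\beta$ and a real number $z_\beta$ for each block $\beta$. Call $\beta$ \emph{marked} if it is not calm, or if $|W_x(p_\beta)-z_\beta|\le6\lambda\sqrt d$. The probability that at least $2\eta k$ blocks are marked is at most $s^{-\eta k/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ uniform in $\all$, the variables $\osc_J$ are independent, and Hoeffding's maximal inequality gives $\Pr[\osc_J\ge b\sqrt d]\le2\exp(-b^2/8)$.

(i) Let $f=\sum_J\osc_J/\sqrt d$. Then $\E_{\all}[2^f]\le2^{O(ks)}$. By Jensen's inequality,
\[ \E_X[f]~\le~\lg\E_X[2^f]~\le~ O(ks)+\defi(X)~=~O(ks). \]
Describe the pieces from left to right. Given $\lfloor W_x/\sqrt d\rfloor$ at the left end of $J$, we can specify $I_J(x)$, and $\lfloor W_x/\sqrt d\rfloor$ at the right end, by writing three differences in unary. This takes $O(1+\osc_J/\sqrt d)$ bits. By the definition of a state, the value at the left end is always known.

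(ii) First let $x$ be uniform in $\all$. A block fails to be calm with probability at most $1/s$, independently of the others. So at least $\eta k$ blocks fail with probability at most $2^ks^{-\eta k}$. Next, fix $\lceil\eta k\rceil$ blocks and keep the second, the fourth, and so on. Their queries $p_\beta$ are at distance at least $m$ from each other and from $0$. Given the walk up to one of them, the next satisfies $|W_x(p_\beta)-z_\beta|\le6\lambda\sqrt d$ with probability $O(\lambda\sqrt{d/m})=O(s^{-1/4})$. Altogether, the probability of at least $2\eta k$ marked blocks is at most
\[ 2^ks^{-\eta k}+2^{O(k)}s^{-\lfloor\eta k/2\rfloor/4}~\le~ s^{-\eta k/10}. \]
Conditioning on $X$ multiplies this by at most $2^{\defi(X)}\le s^{\gamma k}$.
\end{proof}

\subsection{Eliminating Probes}

The following lemma finds the cells to publish. We prove it in Section~\ref{sec:players}.

\begin{lemma}\label{lem:tech}
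Consider a state in which $s$ divides $m$. For at least half of the inputs $x\in X$, there are sets $H_0,H_1,\dots$ of unpublished cells, with $|H_j|\le4^js^6k$, for which the following holds. Call a query \emph{$j$-rich} if, on $x$, it probes at least $2j+2$ cells of $H_j$. Then at least $k/2$ blocks are of one of two types:
\begin{description}
\item[single:] there is an unpublished cell $c$ such that every query of the block either probes $c$ or is $j$-rich for some $j\ge1$;
\item[double:] there is a piece of the block in which every query is $j$-rich for some $j\ge0$.
\end{description}
\end{lemma}

The number $j$ may depend on the query. The sets $H_j$ are too large to publish at once, but a $j$-rich query probes so many of their cells that we can afford to wait for $j$ rounds.

Let $B$ be a power of two between $Kw/\lg w$ and $2Kw/\lg w$, for a large constant $K$.

\begin{lemma}\label{lem:elim}
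Let $X\subseteq\all$ be nonempty, and let $t\ge0$. If every query probes at most $t$ unpublished cells on every $x\in X$, then $\defi(X)+\lg w=\Omega(n/B^t)$.
\end{lemma}

\begin{proof}
Let $\mu=\lceil\lg w\rceil$, and let $k=O(1+\defi(X)/\lg w)$ satisfy the first condition of a state. It suffices to show that $k\mu B^t>n$. Suppose not. Then the first $k$ intervals of length $\mu B^t$ form a state with $X$. We will find a query that probes $t+1$ unpublished cells.

\paragraph{The rounds.}
Round $i$ begins with a state of $k$ blocks of length $m=\mu B^L$, where $L\ge1$. Restrict $X$ to the inputs given by Lemma~\ref{lem:tech}, and denote their sets by $H^i_j(x)$. After publishing one bit, either all inputs have $k/4$ single blocks, or all have $k/4$ double blocks.
\begin{itemize}
\item In a \emph{single round}, keep $k/4$ single blocks and publish their cells $c$. Cut each kept block into $B$ new blocks. There are now $k'=kB/4$ blocks, and $L$ drops by one.
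\item In a \emph{double round}, keep the distinguished pieces of $k/4$ double blocks and publish $H^i_0(x)$. Cut each kept piece into $B^2/s$ new blocks. There are now $k'=kB^2/(4s)$ blocks, and $L$ drops by two. If $L$ was $1$, we stop without cutting.
\end{itemize}
In both cases, we publish the positions of the kept intervals and the value of $W_x$ at their left ends, which is $O(kw)$ bits. We also publish the sets $H^{i-j}_j(x)$, $j\ge1$, from the earlier rounds. The number of blocks grows by a factor of at least $B/4$ per round, so these sets have at most $s^6k\sum_{j\ge1}(16/B)^j\le k$ cells in total.

After a single round, the deficiency is $O(kw)$, with a constant independent of $K$. This is at most $\gamma k'\lg s$ if $K$ is large enough. After a double round, the deficiency is $O(s^6kw)$. This is at most $\gamma k'\lg s$ because $s^7\le w^{0.7}$. So in both cases we have a state again.

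If we reach $L=0$, we hold a \emph{closing round}. Fixing the answers to $k\mu$ queries leaves at most $2^{n-k\mu}$ inputs, and $k\mu>\defi(X)$. Hence some query $q$ in the blocks has an answer that is not constant on $X$. This query probes an unpublished cell on every $x\in X$. If instead we stopped in a double round, let $q$ be any query in a kept piece.

\paragraph{Counting the probes.}
Fix $x$ in the final set $X$. Going through the rounds from last to first, we pick distinct cells of $\probes_x(q)$: two for each double round, and one for each other round. A cell picked for a round must be unpublished at the start of that round.

This is possible for the closing round. It is possible for a single round in which $q$ probes the cell $c$ of its block, since $c$ is published before any later round starts. In any other round $i$, the query $q$ probes $2j+2$ cells of $H^i_j(x)$, for some $j$. These cells are published in round $i+j$, if the process lasts that long. So only rounds $i+1,\dots,i+j$ can have picked any of them, and at least two remain.

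We have picked $t+1$ cells, all unpublished in the original set $X$. This is a contradiction.
\end{proof}

Taking $X=\all$ already gives $r+\lg w\ge2^{-O(t)}N\lg w$. In Section~\ref{sec:first} we replace $\lg w$ by $\lg n$.

\subsection{A Two-Player Argument}\label{sec:players}

We now prove Lemma~\ref{lem:tech}. Let $x$ be uniform in $X$. Split the cells into two \emph{sides} $U$ and $\coU$, and give their contents $x_U$ and $x_{\coU}$ to two players. The split is fixed until the last step of the proof.

We say that $U$ \emph{locates} a piece $J$ if there is a closed interval $Z$ of length $\lambda\sqrt d$ with
\[ \Pr_{y\in X}\big[\,I_J(y)\cap Z=\emptyset ~\big|~ y_U=x_U\,\big]~\le~\eta/s. \]
In that case we fix such a $Z$ as a function of $J$ and $x_U$, and call it the \emph{guess} of $U$. The guess is \emph{right} if it meets $I_J(x)$. The same definitions apply to $\coU$. We will use two facts. First, conditioned on any value of $x_U$, the probability that $U$ makes a wrong guess in a given block is at most $\eta$. Second, in a calm block, the center of a right guess is within $1.5\lambda\sqrt d$ of every point of $I_J(x)$.

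\paragraph{Contested blocks.}
A block is \emph{contested} if each of its pieces is located by some side, and each side locates at least one of its pieces. A block is \emph{bad} if it is contested or not calm.

\begin{claim}\label{cl:bad}
The expected number of bad blocks is at most $15\eta k$.
\end{claim}

\begin{proof}
In each block where a side locates something, it \emph{chooses} one located piece, using only its own cells. If possible, it chooses a piece adjacent to a piece of the block that it does not locate. Say that a block is a \emph{match} if $U$ chooses a piece $J$ in it, $\coU$ locates a piece of the block that is equal or adjacent to $J$, and the centers of the two guesses are within $3\lambda\sqrt d$. Let $f(x_U,x_{\coU})$ be the number of matches. Define $\bar f$ in the same way, with the sides exchanged.

Consider a calm, contested block in which all guesses are right. If $U$ does not locate all of its pieces, then $\coU$ locates a neighbor of the piece chosen by $U$, and the block is counted by $f$. Otherwise, $U$ locates the piece chosen by $\coU$, and the block is counted by $\bar f$.

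The function $f$ also makes sense when its arguments come from different inputs. Fix $x_U$, and let $y$ be uniform in $X$. In Lemma~\ref{lem:walk}(ii), take $p_\beta$ in the piece chosen by $U$, and let $z_\beta$ be the center of its guess. In blocks with no chosen piece, take them arbitrarily. If a block is a match for $(x_U,y_{\coU})$, and the guesses of $\coU$ in it are right for $y$, then it is marked for $y$. Indeed, if it is calm, then $|W_y(p_\beta)-z_\beta|\le(1+1.5+3)\lambda\sqrt d$. Given any value of $y_{\coU}$, with probability at least $1/2$ there are wrong guesses of $\coU$ in at most $2\eta k$ blocks. Therefore, for independent $x$ and $y$,
\[ p'~=~\Pr[f(x_U,y_{\coU})\ge4\eta k]~\le~2s^{-\eta k/20}. \]

On the other hand, the two sides of one input share little information:
\[ I(x_U;x_{\coU})~=~H(x_U)+H(x_{\coU})-H(x)~\le~\lg|\Omega|-\lg|X|~\le~\gamma k\lg s. \]
Let $p=\Pr[f(x_U,x_{\coU})\ge4\eta k]$. The data processing inequality for relative entropy gives $p\lg(1/p')\le I(x_U;x_{\coU})+1$. Thus
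\[ p~\le~\frac{\gamma k\lg s+1}{(\eta/20)k\lg s-1}~\le~\eta. \]
It follows that $\E[f]\le5\eta k$, and likewise $\E[\bar f]\le5\eta k$. In expectation, at most $2\eta k$ blocks contain a wrong guess. By Lemma~\ref{lem:walk}(ii), at most $3\eta k$ are not calm. The four terms add up to $15\eta k$.
\end{proof}

\paragraph{The weights.}
We use the following form of Talagrand's inequality~\cite[Theorem 4.1.1]{Tal95}. Let $Y$ be a nonempty subset of a finite product space with the uniform measure. For a point $z$, consider the 0/1 vectors that indicate the coordinates in which $z$ differs from the members of $Y$. Let $u(z,Y)$ be the vector of least Euclidean norm in their convex hull. Then
\[ \E_z\big[\exp(\|u(z,Y)\|^2/4)\big]~\le~1/\Pr[Y]. \]
For a vector $v$ indexed by cells, write $v(T)=\sum_{c\in T}v_c$.

\begin{claim}\label{cl:weights}
There is a nonnegative vector $v^U$, depending on $x$, that vanishes on $U$ and on the published cells, and has $\E\|v^U\|^2=O(s^3k)$. If $J$ is a piece of a calm block and $U$ does not locate $J$, then $v^U(\probes_x(q))\ge1$ for every $q\in J$.
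\end{claim}

\begin{proof}
Let $F=\{y\in X: y_U=x_U\}$. View $F$ as a subset of the product space of the cells in $\coU$, and let $\rho$ be its density. For $y\in F$, let $Y(y)$ consist of the members of $F$ that have the same sketch as $y$, and let $\pi(y)=|Y(y)|/|F|$. Define
\[ v^U=\frac s\eta\cdot\E_{y\in F}\big[u(x,Y(y))\big], \]
extended by zero on $U$. This vector vanishes on the published cells.

For fixed $F$ and $y$, the inequalities of Jensen and Talagrand give
\[ \E_{x\in F}\|u(x,Y(y))\|^2~\le~4\ln\frac1{\rho^2\pi(y)}. \]
Now average over $y$ and $F$. We have $\E[\lg(1/\rho)]\le\defi(X)$, since $H(x\mid x_U)=\lg|X|-H(x_U)$ and $H(x_U)$ is at most the number of bits in $U$. Also, $\E[\lg(1/\pi(y))]$ is the entropy of the sketch given $x_U$, which is $O(ks)$ by Lemma~\ref{lem:walk}(i). By convexity, $\E\|v^U\|^2=O(s^3k)$.

Let $J$ be as in the claim. The interval $I_J(x)$ has length at most $\lambda\sqrt d$, and $U$ does not locate $J$. So more than an $\eta/s$ fraction of the $y\in F$ have $I_J(y)\cap I_J(x)=\emptyset$. For such a $y$, and any $q\in J$, every member of $Y(y)$ has a different answer to $q$ than $x$ does. It must therefore differ from $x$ in a cell of $\probes_x(q)$. Hence $u(x,Y(y))$ has weight at least $1$ on $\probes_x(q)$.
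\end{proof}

\paragraph{A random split.}
Now put each cell on a uniformly random side, independently, and let $v=\E_U[v^U+v^{\coU}]$. By the two claims and Markov's inequality, at least half of the inputs $x$ have $\|v\|^2=O(s^3k)$ and at most $60\eta k$ bad blocks in expectation over $U$. Fix such an $x$. At least $k/2$ blocks are bad with probability at most $120\eta\le0.01$. We show that each of these blocks is single or double.

Let $\delta=1/(100s)$ and $H_j=\{c: v_c\ge\delta2^{-j-2}\}$. These cells are unpublished, and $|H_j|=O(4^js^5k)\le4^js^6k$. Let $a_1\ge a_2\ge\cdots$ be the weights of the cells probed by a query, followed by zeros. If the query is not $j$-rich, then $a_{2j+2}+a_{2j+3}<\delta2^{-j-1}$. Summing over $j$, we find:
\begin{enumerate}
\item[(R0)] if $a_2+a_3+\cdots\ge\delta$, the query is $j$-rich for some $j\ge0$;
\item[(R1)] if $a_4+a_5+\cdots\ge\delta$, the query is $j$-rich for some $j\ge1$.
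\end{enumerate}
For a piece $J$ of our block, a query $q\in J$, and any set $G$ of cells, Claim~\ref{cl:weights} implies
\begin{equation}\label{eq:key}
\Pr_U[\text{the block is calm, and a side containing $G$ does not locate $J$}]~\le~ v(\probes_x(q)\setminus G).
\end{equation}

Suppose that the block is not double. By (R0), every piece $J$ has a query $q_J$ and a cell $c_J$ with $v(\probes_x(q_J)\setminus\{c_J\})<\delta$. Apply \eqref{eq:key} with $G=\{c_J\}$ to each piece. With probability at least $1-0.01-s\delta=0.98$, the block is not bad and every piece $J$ is located by the side of $c_J$. In that event, one of the sides locates no piece of the block, since the block is not contested. Let $J_1$ be the first piece, and let $c=c_{J_1}$. We conclude that
\begin{equation}\label{eq:owner}
\Pr_U[\text{the block is calm, and the side without $c$ locates none of its pieces}]~\ge~0.98.
\end{equation}

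By \eqref{eq:key} with $G=\emptyset$, we get $v(\probes_x(q_{J_1}))\ge0.98>\delta$. So $v_c>0$, and $c$ is unpublished. Finally, let $q$ be a query of the block that does not probe $c$. Let $G$ consist of its three heaviest cells, or of all its cells if it has fewer. With probability at least $1/8$, the side without $c$ contains $G$. By \eqref{eq:key} and \eqref{eq:owner},
\[ v(\probes_x(q)\setminus G)~\ge~1/8-0.02~\ge~\delta. \]
By (R1), $q$ is $j$-rich for some $j\ge1$. The block is single, and Lemma~\ref{lem:tech} is proved.

\subsection{The First Probe}\label{sec:first}

Before anything is published, queries with disjoint probes waste $\Omega(\lg n)$ bits each. We use this to eliminate one probe more cheaply, by the greedy covering step of~\cite{Vio09}. Let
\[ M=\big\lceil\max\{n^{0.99},~5(r+2)/\lg n\}\big\rceil. \]

\begin{lemma}\label{lem:first}
For at least half of the inputs, there are no $2M$ queries with pairwise disjoint sets of probes.
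\end{lemma}

\begin{proof}
View each query as a decision tree on all of $\Omega$. Let $p_q(a)$ be the probability that query $q$ outputs $a$ on a uniform element of $\Omega$. Call $a$ \emph{likely} for $q$ if $p_q(a)\ge n^{-1/4}$. A query has at most $n^{1/4}$ likely answers. On a uniform input, each of them is correct with probability at most $1/\sqrt q$. So the expected number of queries with a likely answer is at most $2n^{3/4}$, and for three quarters of the inputs there are at most $M$.

Next we count the inputs on which some $M$ queries have disjoint probes and unlikely answers. The answers are nondecreasing, so there are at most $\binom nM\binom{n+M}M\le(6n/M)^{2M}$ choices of queries $q_i$ and answers $a_i$. Fix one choice. Paths of decision trees that read disjoint cells are independent events on $\Omega$. Summing over tuples of such paths, at most a fraction $\prod_ip_{q_i}(a_i)\le n^{-M/4}$ of $\Omega$ realizes this choice with disjoint probes. The number of inputs in question is thus at most
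\[ 2^{n+r}(6n^{0.01})^{2M}n^{-M/4}~\le~2^{n+r}n^{-M/5}~\le~2^n/4. \qedhere \]
\end{proof}

We can now prove Theorem~\ref{thm:main}(a). Restrict to the inputs of Lemma~\ref{lem:first}. For each of them, take a maximal family of queries with disjoint probes, and publish the at most $2Mt$ cells that they read. The deficiency becomes $r+1+O(Mtw)=O(Mtw)$, and every query probes at most $t-1$ unpublished cells. Lemma~\ref{lem:elim} gives $Mtw=\Omega(n/B^{t-1})$, that is, $M\ge2^{-O(t)}N$.

If the maximum defining $M$ is its second term, then $r+2\ge2^{-O(t)}N\lg n$, and we are done. Otherwise $n^{0.99}\ge2^{-O(t)}n/w^t$, which means that $\lg n=O(t\lg w)$. In this case Lemma~\ref{lem:elim}, applied to $\all$, gives
\[ r+\lg n~\ge~ r+\lg w~\ge~2^{-O(t)}N\lg w~\ge~2^{-O(t)}N\lg n. \]

\section{The Upper Bound}

We now prove Theorem~\ref{thm:main}(b), with fresh notation. Let $\eps=2^{-2w}\le n^{-2}$, and let $\Lambda=10w^a$ for a constant $a\ge3$ chosen in Section~\ref{sec:final}. Let $B$ be a power of two between $w/(2K\lg w)$ and $w/(K\lg w)$, where the large constant $K$ is chosen last. Let $m_1$ be the largest power of two not exceeding $w$, and let $m_i=m_1B^{i-1}$. Our goal is to handle $m_i$ bits with $i$ probes.

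A bit string is \emph{tame} if each of its substrings, of any length $\ell$, has $\ell/2\pm\Lambda\sqrt\ell$ ones. We treat tame strings first.

\subsection{Codes and Formats}

A \emph{code} for a finite set consists of a list of \emph{formats}, each with a length $e$, and an injection that maps each element to a format and a bit string of that length. The \emph{weight} of the list is $\sum2^e$. The string is laid out in memory from some \emph{offset} within a cell, and the code may depend on this offset. A query is given the format and the position of the string for free.

We say that a code has \emph{budget} $W$ if its weight is at most $W$, it has at most $w^3$ formats, and all their lengths are at least $\lg W-8w$. The next lemma moves most of a long format into the string, at almost no cost in space. Splitting a set according to the binary expansion of its size is an idea of Elias~\cite{Eli72}.

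\begin{lemma}\label{lem:merge}
A code with weight at most $W$ and at most $2^{4w}$ formats can be turned into a code with budget $(1+\eps)W$. The old string appears verbatim in the new one, cut into at most three intervals, and everything else depends only on the old format. The old format can be read with $O(1)$ probes. If there were at most $2^{w/2}$ formats, a query that took $p\ge1$ probes now takes at most $p+1$.
\end{lemma}

\begin{proof}
Pad all strings with zeros to length at least $\lceil\lg W\rceil-7w$. This adds at most $\eps W$ to the weight, and leaves at most $7w+1$ distinct lengths. Split the formats of each length $e$ into groups whose sizes are distinct powers of two. A group of size $2^j$ becomes one new format of length $e+j$. Its string holds the old string and a $j$-bit \emph{index} of the old format within the group. This does not change the weight, and there are at most $(7w+1)(4w+1)\le w^3$ groups.

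In general, we put the index at the end. If there were at most $2^{w/2}$ formats, we are more careful. If the new string contains no whole cell, it meets at most two cells, and the query reads both. Otherwise, its first whole cell becomes the \emph{index cell}. It holds the index and the last $w-j$ bits of the padded string. The other bits fill the remaining positions in order, so each moves by $0$ or by exactly $w$ positions. After reading the index cell, the query can simulate each old probe with at most one probe.
\end{proof}

\begin{lemma}\label{lem:transfer}
Consider two lists of formats, where the first has no greater weight than the second. Let $e_0$ be the least length in the first. There is an injection $(f,y)\mapsto(f',y')$ between their pairs of a format and a string, such that one of $y,y'$ is a suffix of the other. Moreover, $f'$ and the first $\max\{0,|y'|-e_0\}$ bits of $y'$ determine $f$ and the bits of $y$ that are not in $y'$.
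\end{lemma}

\begin{proof}
Sort each list by decreasing length, and number its pairs consecutively from $0$. The range of a format of length $e$ begins at a multiple of $2^e$, so the string is the $e$ low-order bits of the number. Match pairs that have the same number. The stated information determines this number except for its $\min\{e_0,|y'|\}$ low-order bits, which is enough.
\end{proof}

\subsection{Splitting a Window}

A node with $B$ children can spend only $O(\lg w)$ bits on each. This is too little to record the exact prefix sums at the boundaries between the children. We will place a short \emph{window} of the array at each boundary, and replace it by two artificial halves, called \emph{stubs}. The stubs are chosen so that the prefix sum between them is a multiple of a large number $D$. Queries inside a window must undo this replacement. They can afford to, since the window is several levels shallower than the children.

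Let $\Delta\ge2$ be an absolute constant, fixed below. At level $i$, windows have length $2h_i$. Here $h_i=m_{i-\Delta}/2$ if $m_{i-\Delta}\ge\Lambda^4$, and $h_i=0$ otherwise. We only use levels with $h_i\le n$.

Suppose that $h=h_i>0$, and let $D_i=\lfloor\sqrt h/w\rfloor$. A \emph{stub of level $i$} consists of an integer \emph{value} $u$ with $|u-h/2|\le\Lambda\sqrt h$, a length $e$ from a set $E(u)$ of at most $3w$ lengths, and a string of $e$ bits. The number of stubs of value $u$ is $F(u)=\sum_{e\in E(u)}2^e$, and we put $F(u)=0$ outside the allowed range. If $h_i=0$, we set $D_i=1$, and the only stub is the \emph{trivial} one, with value $0$ and an empty string.

The next lemma is a nonnegative decomposition of binomial coefficients, of the kind introduced by Yu~\cite{Yu19}. He obtains one by polynomial approximation; ours comes from the midpoint of the walk.

\begin{lemma}\label{lem:split}
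Let $h=h_i>0$, $D=D_i$, and $\theta\ge1$. The sets $E(u)$ can be chosen so that, for all integers $\sigma$ and $\rho$,
\[ \sum_{u\equiv\rho\ (\mathrm{mod}\ D)}F(u)F(\sigma-u)~\le~(1+\eps)^5\,\theta\binom{2h}\sigma, \]
and the sum is at least $\theta\binom{2h}\sigma$ whenever $|\sigma-h|\le\Lambda\sqrt{2h}$.
\end{lemma}

\begin{proof}
For $u$ in the allowed range, let $F(u)$ be $(1+\eps)\sqrt{\theta D}\binom hu$, rounded up to $3w$ significant bits. This is an integer, since $\binom hu\ge2^{h/2}$, and the rounding costs a factor of at most $1+\eps$. The binary expansion of $F(u)$ defines $E(u)$.

The sum vanishes unless $|\sigma-h|\le2\Lambda\sqrt h\le h/2$, so assume this. Take a uniformly random string of $2h$ bits with $\sigma$ ones, and let $u$ be the number of ones in its first half. Up to a factor between $(1+\eps)^2$ and $(1+\eps)^4$, the sum equals
\[ \theta\binom{2h}\sigma\cdot D\Pr[u\equiv\rho,\text{ and both $u$ and $\sigma-u$ are allowed}]. \]

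Pair position $j$ with position $j+h$, and let $g$ be the number of pairs with unequal bits. At most $2^{1.47h}$ strings have $g<h/10$, while $\binom{2h}\sigma\ge2^{1.6h}$. So $g\ge h/10$ except with probability $2^{-\Omega(h)}$. Given the sums of all pairs, $u$ is $(\sigma-g)/2$ plus a binomial variable with $g$ fair trials. By Fourier inversion modulo $D$, each residue then has probability $1/D\pm\cos^g(\pi/D)$. Hence $\Pr[u\equiv\rho]=1/D\pm2^{-\Omega(w^2)}$.

By Hoeffding's inequality, $|u-\sigma/2|\le w\sqrt h$ except with probability $2^{-\Omega(w^2)}$. When $|\sigma-h|\le\Lambda\sqrt{2h}$, this makes both $u$ and $\sigma-u$ allowed. Since $D\le2^w$, the factor $D\Pr[\cdots]$ is always at most $1+\eps$, and it is at least $1-\eps$ for such $\sigma$.
\end{proof}

We define the stubs of level $i$ by taking $\theta=\theta_i=\exp(\eps(i-\Delta)\cdot2h_i)$.

\subsection{The Recursion}

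A \emph{segment of level $i\ge2$} is a triple $(\alpha,R,\beta)$. Here $R$ is a bit string of length $1\le\ell\le m_i$, with $\ell>m_{i-1}$ if $i\ge3$. The stubs $\alpha,\beta$ are either both trivial or both of level $i+1$. The \emph{shape} of the segment consists of $i$, $\ell$, and the kind of its stubs. Its \emph{sum} is the number of ones in $R$ plus the values of the stubs. Let $Z(\sigma)$ be the number of all segments of a given shape with sum $\sigma$; for trivial stubs, $Z(\sigma)=\binom\ell\sigma$. The \emph{height} of a position in $R$ is its rank in $R$ plus the value of $\alpha$.

\begin{lemma}\label{lem:rec}
For every shape, sum $\sigma$ and offset, the segments in which $R$ is tame have a code with budget $\exp(\eps i\ell)Z(\sigma)$, such that:
\begin{enumerate}
\item[(i)] the height of any position can be computed with $i$ probes;
\item[(ii)] the string of each stub is stored verbatim in at most three intervals, and nothing else in the encoding depends on its contents. These intervals, and the value and length of the stub, can be found with $O(1)$ probes.
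\end{enumerate}
The constant in (ii) is absolute. In particular, it does not depend on $\Delta$.
\end{lemma}

\begin{proof}
We use induction on $i$. In each case, we build a code with at most $2^{w/2}$ formats and weight at most $\exp(\eps i\ell)Z(\sigma)/(1+\eps)$, in which heights take $i-1$ probes and each stub occupies one interval. Lemma~\ref{lem:merge} then completes the proof.

\paragraph{Level two.}
Here the stubs are trivial, since $h_3=0$. We cut $R$ into phrases that fill cells exactly, in the manner of the classical procedures for extracting fair bits~\cite{HS70,Eli72}. The \emph{type} of a string is its length and its number of ones. For a capacity $1\le c\le w$, we define open and closed strings so that each type has fewer than $2^c$ open strings. The empty string is open. Each longer type contains fewer than $2^{c+1}$ one-bit extensions of open strings. If it contains at least $2^c$, declare exactly $2^c$ of them closed. The other extensions are open. Every string is then open or has a unique closed prefix.

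Remove closed prefixes from $R$ one after the other. For the first phrase, the capacity is the room left in the first cell. For the others it is $w$. A closed phrase of known type is described by exactly $c$ bits. The process ends with an open phrase, possibly empty. Split the open strings of its type into parts whose sizes are distinct powers of two, and describe this phrase within its part.

The format lists the types of the at most $B+2$ phrases, and the part of the last one. There are $w^{O(B)}\le2^{w/2}$ formats. The encoding is a bijection on all strings of length $\ell$ with $\sigma$ ones, so its weight is $\binom\ell\sigma$. Each phrase lies in one cell, so a height takes one probe.

\paragraph{Higher levels.}
Let $i\ge3$, $h=h_i$, $D=D_i$, and $b=\lceil\ell/m_{i-1}\rceil$, so that $2\le b\le B$. Write
\[ R=V_0\,R_1\,V_1\,R_2\cdots R_b\,V_b, \]
where the windows $V_j$ have length $2h$, and the lengths of the $R_j$ are as equal as possible. These lengths lie in $(m_{i-2},m_{i-1}]$.

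If $h=0$, replace each window by two trivial stubs. Otherwise, let $V_j$ have $\sigma_j$ ones. Encode it by induction, as a segment of level $i-\Delta$ with trivial stubs and offset $0$. This gives a pair $(f,y)$ in a code with budget $W_j=\theta_i\binom{2h}{\sigma_j}$. Let $\rho$ be the negative of the height just before $V_j$. Consider the list of formats $(u,e,e')$, of length $e+e'$, where $u\equiv\rho\pmod D$, $e\in E(u)$ and $e'\in E(\sigma_j-u)$. By Lemma~\ref{lem:split}, its weight is between $W_j$ and $2W_j$. Lemma~\ref{lem:transfer} maps $(f,y)$ to such a format and a string $y'$. We replace the window by a left stub of value $u$ and length $e$, and a right stub of value $\sigma_j-u$ and length $e'$. Together their strings will hold $y'$, in an order specified below.

Let $z_j$ be the height just before $V_j$ plus the value of its left stub. It is a multiple of $D$. Cutting between the two stubs of every window gives $b+2$ \emph{children}, with sums $z_0,\,z_1-z_0,\dots,\,\sigma-z_b$. The $b$ inner children are segments of level $i-1$, and we encode them by induction. Each outer child is a pair of stubs with a known sum. We encode it by concatenating the two strings, with the values and lengths as the format, and applying Lemma~\ref{lem:merge} with the index at the end.

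Concatenate the strings of the children, using for each child the code for the offset at which it lands. The format of the result lists $z_0,\dots,z_b$ and the formats of the children. The stubs $\alpha$ and $\beta$ lie in the outer children, so (ii) holds.

\paragraph{The number of formats.}
Since $R$ is tame, $z_j$ is within $3\Lambda\sqrt{m_i}$ of a number that depends only on $j$ and the shape. If $h>0$, then $\sqrt{m_i}/D=O(wB^{\Delta/2})$. If $h=0$, then $m_i<\Lambda^4B^\Delta$. In both cases, $z_j$ has $w^{O(1)}$ possible values. So there are $w^{O(B)}\le2^{w/2}$ formats, provided that $K$ is large in terms of $a$ and $\Delta$.

\paragraph{The weight.}
The budget of a child does not depend on its offset. So for fixed $z_0,\dots,z_b$, summing over the formats of the children from last to first bounds the weight by the product of their budgets. The total weight is therefore at most $(1+\eps)^2\exp(\eps(i-1)\sum_j|R_j|)\cdot S$. Here $S$ counts all sequences of children, tame or not, with total sum $\sigma$ and every $z_j$ divisible by $D$.

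To bound $S$, fix $\alpha$, $\beta$, all the $R_j$, and the total value $\sigma_j$ of the two stubs of each window. This fixes the residue of each left stub. By Lemma~\ref{lem:split}, the two stubs of window $j$ can be chosen in at most $(1+\eps)^5\theta_i\binom{2h}{\sigma_j}$ ways. The binomial coefficient counts the actual windows with $\sigma_j$ ones, so $S\le((1+\eps)^5\theta_i)^{b+1}Z(\sigma)$. Thus the weight is at most $\exp(\eps((i-1)\ell+5b+7))Z(\sigma)$. This is small enough, because $\ell>m_2\ge5b+8$.

\paragraph{The queries.}
The height of a position in $R_j$ is $z_{j-1}$ plus its height in an inner child, which takes $i-1$ probes.

For a position in $V_j$, apply (ii) to the two adjacent children; for an outer child, read its index. After $O(1)$ probes we know $u$, $e$, $e'$ and $\sigma_j$. We therefore know the residue $\rho\equiv u$, and the height $z_j-u$ before the window. We also know which bit positions are reserved for $y'$. They do not depend on $y'$, and they consist of whole cells and parts of $O(1)$ other cells.

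It remains to say how $y'$ is written there. Its length is at most $\lg W_j+1$, and all formats of the window have length at least $\lg W_j-8w$. So the first $8w+1$ bits of $y'$ determine $f$ and the bits of $y$ that are not in $y'$. Put these bits in the first reserved positions. All but $O(w)$ of the remaining bits of $y'$ form whole cells of $y$. By a fixed rule depending on $f$, assign as many of these cells as possible to whole reserved cells. Only $O(w)$ bits are left over, and the positions left for them lie in $O(1)$ cells.

After $O(1)$ probes in total, the query knows $f$ and all of $y$ except the assigned cells. It can then simulate the query on the window probe for probe. The cost is $O(1)+i-\Delta$, where the constant is absolute. We choose $\Delta$ so that this is at most $i-1$.
\end{proof}

\subsection{Arbitrary Arrays}\label{sec:final}

For $t=1$ and $w\ge C\lg n$, let each cell hold one rank and the bits that follow it. The other claims for $t=1$ follow from the case $t=2$. So let $t\ge2$. If $n\le2w$, store the array as it is. Otherwise we may assume $m_{t-1}<n$, by decreasing $t$ if necessary; in particular, $t\le\lg n$. Cut the array into $\lceil n/m_t\rceil\le1+2^{O(t)}N$ \emph{chunks}, with lengths between $2w$ and $m_t$. We will waste $O(\lg n)$ bits on each.

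Consider the dyadic intervals contained in a chunk, measured from its start. Call one of length $\ell$ \emph{wild} if its number of ones differs from $\ell/2$ by more than $w^a\sqrt\ell$. An interval that contains no wild interval is \emph{clean}. A clean interval is tame, because each of its substrings is a disjoint union of dyadic intervals, at most two of each length. We store a clean interval by Lemma~\ref{lem:rec}, with trivial stubs, at the least possible level. If it has $\ell$ bits and $\sigma$ ones, its string has at most $\lg\binom\ell\sigma+1$ bits.

A \emph{header} describes an interval. It says whether the interval is clean, and holds the ranks at its two ends, a format and a bit address. It has $O(\lg n)$ bits, so it fits in $g$ cells, where $g$ is bounded by an absolute constant. If $w\ge C\lg n$, it fits in half a cell and $g=1$. We set $a=g+2$.

\paragraph{Chunks that are not clean.}
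Such chunks have low entropy, which pays for a wasteful representation; compare~\cite{Yu19,LZ25}. Give the chunk level $t$. Cut an interval of level $i$ that is not clean at the multiples of $m_{i-2g}$. Give the at most $B^{2g}$ parts level $i-2g$, store a table of their headers, and recurse on those that are not clean. A wild interval is longer than $w^{2a}\ge m_{2g+4}$, so all levels are at least $2$. Align all tables, headers and strings to cells. A query that passes through $j\ge1$ tables makes at most $g+gj+(t-2gj)\le t$ probes, including those for the header of the chunk.

Let $\nu\ge1$ be the number of minimal wild intervals. They are disjoint. At most $\nu t\le\nu w$ intervals are cut, so headers and rounding take $O(\nu w^{2g+2})$ bits. On the other hand, $\lg\binom\ell\sigma\le\ell-(\sigma-\ell/2)^2/\ell$. Each wild interval is a union of clean parts, and by the Cauchy--Schwarz inequality these parts save at least $w^{2a}=w^{2g+4}$ bits together. So the entire representation is at least $w^3$ bits shorter than the chunk.

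\paragraph{Putting the chunks together.}
Store the chunks that are not clean first. Then store the strings of the clean chunks without gaps, each in the code for its own offset. With a packed array of the headers of all chunks, the redundancy is $O(\lg n)$ per chunk, and queries take $t+O(1)$ probes.

If $w\ge C\lg n$, we avoid the extra probes as follows. In the last application of Lemma~\ref{lem:merge} to a clean chunk, treat the header as the beginning of the index. The two together still fit in a cell. Pad the string to $2w$ bits if it is shorter, so that the index cell exists. Then move the index cell to a directory at the start of the memory, with one cell per chunk. Removing whole cells changes no offsets. The first probe of a query now reads both the header and the index, so $t$ probes suffice. For a chunk that is not clean, the directory cell holds only the header.

\paragraph{One bit of redundancy.}
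If $C^tN\le1$, there is a single chunk. Take the union of the codes for all sums $\sigma$, at offset $0$. Add one format of length $n-w^3$ for the arrays that are not clean, if there are any. This gives at most $(n+1)w^3+1$ formats, of total weight at most $(1+o(1))2^n$. After padding all lengths to at least $n-3w$, the weight is still at most $2^{n+1}$. By Kraft's inequality, the formats have a prefix code in which a format of length $e$ receives $n+1-e\le3w+1$ bits. Write the string from the start of the memory, and the codeword of its format backwards from the end. The memory has $n+1$ bits, and the format is read with $O(1)$ probes. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
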